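\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\frH}{\mathfrak H}
\newcommand{\frh}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\dG}{d\Gamma}
\newcommand{\oV}{\overline V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The limiting speed in non-relativistic QED]
{The speed of light as the limiting speed of electrons in non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

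\begin{abstract}
We study $N$ non-relativistic electrons in a potential, coupled without infrared
cutoff to the quantized electromagnetic field or to a massless scalar field in $\R^3$.
At high energy, the kinematics allows an electron to outrun light. We prove that
Cherenkov radiation prevents it from doing so for long. For every nonzero coupling
constant and every bound on the energy, the time averaged velocity is asymptotically
at most the speed of light, in operator norm. We deduce a light cone with rapidly
decaying tails, and show that no smaller speed works at all energies.
\end{abstract}

\maketitle

\section{Introduction of the models}

Our system consists of $N\geq1$ electrons of mass one, with positions
$x_1,\dots,x_N\in\R^3$, and of massless bosons, called photons, with dispersion
$\omega(k)=|k|$. The speed of light is thus one. The one-photon space $\frh$ is
$L^2(\R^3,\C^2)$ for the electromagnetic field and $L^2(\R^3)$ for the scalar field.
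With $\cF$ the symmetric Fock space over $\frh$, the space of states is
\[
 \frH=L^2(\R^{3N},(\C^2)^{\otimes N})\otimes\cF .
\]
We write $a^+$, $a$ for the creation and annihilation operators, and
\[
 \phi(f)=a^+(f)+a(f),\quad H_f=\dG(\omega),\quad P_f=\dG(k),\quad
 f_x(k)=e^{-ik\cdot x}f(k).
\]
The Hamiltonian is
\begin{equation}\label{eq-H}
 H=\sum_{j=1}^N\Big(\frac12V_j^2+\sum_{\mu=0}^3\sigma_j^\mu\,\phi(w^\mu_{x_j})\Big)+U+H_f ,
 \qquad V_j=-i\nabla_j+\phi(G_{x_j}).
\end{equation}
Here $\sigma_j^0=1$, and $\sigma_j^1,\sigma_j^2,\sigma_j^3$ are the Pauli matrices of the
$j$-th electron. The potential $U(x_1,\dots,x_N)$ is any real function which is
infinitesimally bounded with respect to $-\Delta$. This allows the Coulomb repulsion,
the attraction by finitely many static nuclei, and all bounded potentials.
If $U$ is symmetric, our results can be restricted to antisymmetric states.

To define the form factors, fix a real radial function $\rho\in C_c^\infty(\R^3)$ with
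$\rho(0)=1$ and a real coupling constant $g\neq0$, and let
$v(k)=\rho(k)/\sqrt{2|k|}$. We treat two models.
\begin{itemize}
\item \emph{Non-relativistic QED.} Here $G(k,\nu)=g\,v(k)\epsilon_\nu(k)$, where
$\epsilon_1(k),\epsilon_2(k)$ are orthonormal and perpendicular to $k$. Moreover,
$w^0=0$ and $(w^1,w^2,w^3)=-\frac i2k\times G$.
\item \emph{The massless Nelson model.} Here $w^0=gv$, and $G,w^1,w^2,w^3$ vanish.
\end{itemize}

For every $g$, the operator $H$ is bounded below and self-adjoint on the domain of
$H_0=-\Delta+H_f$. For the Nelson model this follows from the Kato--Rellich theorem.
For QED it is proved in \cite{Hi,HH}. Let $\Psi_t=e^{-itH}\Psi$,
$A(t)=e^{itH}Ae^{-itH}$, and $\|\Psi\|_s=\|(H_0+1)^{s/2}\Psi\|$ for $s=1,2$. Then
\begin{equation}\label{eq-norms}
 \|\Psi_t\|_s\leq C\|\Psi\|_s,\qquad \|V_j\Psi\|\leq C\|\Psi\|_1,\qquad
 \|V_j\Psi\|_1\leq C\|\Psi\|_2 ,
\end{equation}
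and $\|\Psi\|_1^2\leq\|\Psi\|\,\|\Psi\|_2$. For smooth $m$ with bounded derivatives,
\begin{equation}\label{eq-chain}
 i[H,m(x_j)]=\nabla m(x_j)\cdot V_j-\tfrac i2\Delta m(x_j).
\end{equation}
Thus $V_j$ is the velocity of the $j$-th electron. Given $j$ and a unit vector
$e\in\R^3$, we set
\[
 V=e\cdot V_j,\qquad \oV_t=\frac1t\int_0^tV(s)\,ds=\frac{e\cdot(x_j(t)-x_j)}{t}.
\]
For $\Sigma>\inf\operatorname{spec}H$, let $E_\Sigma=\one(H\leq\Sigma)$ and
\[
 u_t(\Sigma)=\sup\big\{\la\Psi,\oV_t\Psi\ra:\ \Psi=E_\Sigma\Psi,\ \|\Psi\|=1\big\}.
\]
This is the largest mean velocity that can be sustained for a time $t$ at energy $\Sigma$.

\begin{proposition}\label{prop-u}
The limit $u(\Sigma)=\lim_{t\to\infty}u_t(\Sigma)$ exists and is nondecreasing in
$\Sigma$. For $\Sigma'>\Sigma$ and $t>0$,
\begin{equation}\label{eq-offdiag}
 \|(1-E_{\Sigma'})\oV_tE_\Sigma\|\leq\frac{C_\Sigma}{t(\Sigma'-\Sigma)} .
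\end{equation}
\end{proposition}

\begin{proof}
Since $E_\Sigma$ commutes with the dynamics, $t\,u_t(\Sigma)$ is subadditive in $t$.
It is $O(t)$ by \eqref{eq-norms}, so the limit exists. Monotonicity is clear.
For \eqref{eq-offdiag}, we may add a constant so that $H\geq0$. The operator
$Y=(1-E_{\Sigma'})\oV_tE_\Sigma$ satisfies
\[
 HY-YH=-\frac it(1-E_{\Sigma'})(V(t)-V)E_\Sigma .
\]
Hence $\Sigma'\|Y\|\leq\|HY\|\leq\Sigma\|Y\|+C_\Sigma/t$.
\end{proof}

We now describe our results and their relation to earlier work.

\subsection{The limiting speed}

For a single free electron that is not coupled to the field, $u(\Sigma)=\sqrt{2\Sigma}$.
With the coupling, an electron faster than light is expected to emit Cherenkov
radiation and to slow down. In Section \ref{sec-speed} we prove that indeed
\begin{equation}\label{eq-main}
 \limsup_{|t|\to\infty}\frac1{|t|}\big\|e\cdot(x_j(t)-x_j)E_\Sigma\big\|\leq1
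\end{equation}
for every $\Sigma$ and every $g\neq0$; see Theorem \ref{thm-speed}. The photon estimates
needed for the proof are collected in Section \ref{sec-photons}.

This effect is known as quantum friction. De Roeck, Fr\"ohlich and Pizzo \cite{DFP}
studied its spectral side for a particle weakly coupled to a massless scalar field.
Assuming differentiability of the fiber eigenvectors, they showed that the embedded mass
shell of a superluminal particle dissolves. For other models of friction at weak
coupling, \cite{DFS} determines the nature of the spectrum, and \cite{DS} describes the
metastability of the bare particle. Deceleration at infinite times was proved by
Fr\"ohlich and Gang \cite{FG} for a classical particle in a classical field.
We know of no published proof of \eqref{eq-main} at high energies for either of our
models, even for one electron and small $g$.

One step of our proof resembles an idea in the work of Chen and Soffer \cite{CS} on a tracer
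particle in a boson gas. They observe the bosons from the tracer, whose motion then appears
as a drift with an operator valued velocity. In a suitable limit this velocity becomes a
number, and the tracer becomes a classical point on a trajectory. Their limit is one of large
mass. Here the mass is fixed, and we obtain the same simplification from a law of
large numbers over long times, for states which realize $u(\Sigma)$.

If $u(\Sigma)>1$, we compare two statements about the photons of a large wavelength $R$,
as seen from the electron. Since they drift backwards and their number is bounded,
with high probability there are none far ahead of the electron or far behind it.
On the other hand, a classical superluminal charge leaves such photons behind at a rate
of order $1/R$. These statements contradict each other.

The second quantized cutoffs $\Gamma(q)$ and their derivatives $\dG(q,r)$, which we use to
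detect photons, come from Derezi\'nski and G\'erard \cite{DG}; see \cite{Ge} for
massless fields. The use of the logistic function to obtain an exact commutator
inequality goes back to Howland and Kato, see \cite{Ka}. The treatment of a charge as a
classical source of soft photons originates with Bloch and Nordsieck \cite{BN}.

\subsection{The light cone}

In Section \ref{sec-cone} we show that for all $c>1$ and all $\Psi\in\frH$,
\[
 \lim_{|t|\to\infty}\big\|\one(|x_j|\geq c|t|)\,e^{-itH}\Psi\big\|=0 .
\]
For localized initial data with a smooth energy cutoff, the decay is faster than any
power; see Theorem \ref{thm-cone}.

Maximal velocity estimates go back to Sigal and Soffer; see \cite{HSS,APSS}. For
electrons coupled to photons they were obtained by Fr\"ohlich, Griesemer and Schlein
\cite{FGS1,FGS2}. The speed in those estimates comes from a bound on the instantaneous
velocity at energy $\Sigma$, and grows like $\sqrt{2\Sigma}$. Our speed does not depend on
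$\Sigma$, $g$, $N$ or $U$. A light cone for the photons, below the ionization threshold
of an atom, was proved in \cite{BFS}.

\subsection{Friction at fixed total momentum}

For $N=1$ and $U=0$, the total momentum $P$ is conserved, and $H$ has a fiber decomposition
as in \cite{Fr,CS}. In Section \ref{sec-fiber} we show that \eqref{eq-main} holds in every
fiber, so that in the time mean the field takes up a momentum of at least $|P|-1$.
We also show that $u(\Sigma)\to1$ as $\Sigma\to\infty$. The constant in
\eqref{eq-main} is therefore optimal.

\section{The limiting speed}
\label{sec-speed}

This section contains the main argument. It rests on Lemmas
\ref{lm-empty}--\ref{lm-lower}, which are proved in Section \ref{sec-photons}.

\begin{theorem}\label{thm-speed}
Let $H$ be either of the Hamiltonians \eqref{eq-H}, with $g\neq0$. For every $\Sigma$,
every $j$ and every unit vector $e$,
\[
 \limsup_{|t|\to\infty}\|\oV_tE_\Sigma\|\leq1 .
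\]
\end{theorem}

\begin{proof}
We have $\oV_{-t}=e^{-itH}\oV_te^{itH}$, and $e$ may be replaced by $-e$. By
\eqref{eq-offdiag}, it therefore suffices to prove $u(\Sigma)\leq1$ for all $\Sigma$.
Suppose that
\[
 u:=u(\Sigma)>1 .
\]
We relabel the electrons so that $j=1$. By monotonicity, we may increase $\Sigma$ and
assume that $u(\cdot)$ is continuous at $\Sigma$.

\smallskip\noindent
\emph{Step 1. The velocity becomes a number.}
Choose unit vectors $\Psi^{(n)}\in\operatorname{Ran}E_\Sigma$ with
$\la\Psi^{(n)},\oV_n\Psi^{(n)}\ra\to u$. For a bounded continuous function $F$ on the
unit sphere of $\operatorname{Ran}E_\Sigma$, define
\[
 \E\,F(\Psi)=\lim_n\frac1n\int_0^nF(\Psi^{(n)}_t)\,dt ,
\]
where the limit is taken along a fixed free ultrafilter. This is a positive normalized
linear functional. For all $s\in\R$ and $\tau>0$,
\begin{equation}\label{eq-inv}
 \E\,F(\Psi)=\E\,F(\Psi_s)=\E\,\frac1\tau\int_0^\tau F(\Psi_{s+t})\,dt .
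\end{equation}
In particular, $\E\la\Psi,\oV_\tau\Psi\ra=\E\la\Psi,V\Psi\ra=u$. For bounded $A$, the
function $\la\Psi_t,i[H,A]\Psi_t\ra$ is the derivative of a bounded function. Hence
\begin{equation}\label{eq-virial}
 \E\la\Psi,i[H,A]\Psi\ra=0 .
\end{equation}

Let $\Sigma<\Sigma'\leq\Sigma+1$. The operator
$X=E_{\Sigma'}(u_\tau(\Sigma')-\oV_\tau)E_{\Sigma'}$ satisfies $0\leq X\leq C$. Therefore
\[
 \E\|X\Psi\|^2\leq C\,\E\la\Psi,X\Psi\ra=C(u_\tau(\Sigma')-u).
\]
We combine this with \eqref{eq-offdiag}, let $\tau\to\infty$, and then let
$\Sigma'\downarrow\Sigma$. The result is
\begin{equation}\label{eq-LLN}
 \gamma(\tau):=\E\|(\oV_\tau-u)\Psi\|\longrightarrow0\qquad(\tau\to\infty).
\end{equation}

\smallskip\noindent
\emph{Step 2. Soft photons seen from the electron.}
Let $z_j=e\cdot x_j$. Write $k=k_\parallel e+k_\perp$ with $k_\perp\perp e$, and decompose
$\hat k=k/|k|$ in the same way. A change of polarization vectors is a unitary
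transformation of $\cF$, so in QED we may take
\begin{equation}\label{eq-pol}
 \epsilon_1=(e-\hat k_\parallel\hat k)/|\hat k_\perp|,\qquad\epsilon_2=\hat k\times\epsilon_1 .
\end{equation}
The photon coordinate along $e$ is $y=i\,\partial/\partial k_\parallel$.

Fix smooth, compactly supported functions $\eta_\perp,\eta_\parallel$ with values in $[0,1]$.
We require that $\eta_\perp$ is nonzero and supported in $\{1<|k_\perp|<2\}$, and that
$\eta_\parallel=1$ on $[-1,1]$. For $R,\Lambda\geq1$, let
\[
 \eta(k)=\eta_\perp(Rk_\perp)\,\eta_\parallel(Rk_\parallel/\Lambda).
\]
The number $\Lambda$ is fixed in Lemma \ref{lm-lower}. Constants $C,C_n,c>0$ may depend on
$H$, $\Sigma$, $u$ and $\Lambda$, but not on the other parameters introduced below.
Constants $C_0,c_0>0$ are also independent of $\Lambda$.

For an interval $I=[s_1,s_2]$ of length at least $R$, set
\[
 \theta(s)=(1+e^{-s/R})^{-1},\qquad\theta_I(s)=\theta(s-s_1)-\theta(s-s_2).
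\]
For an operator $0\leq B\leq1$ on $\frh$, let $\Gamma_B$ act as $(1-B)^{\otimes n}$ on the
$n$-photon space. Its expectation is the probability that a detector of efficiency $B$
finds no photon. We attach such a detector to the first electron,
\[
 \Pi_I=\Gamma_B\quad\text{with}\quad B=\eta\,\theta_I(y-z_1)\,\eta .
\]
In Lemma \ref{lm-empty} we deduce from \eqref{eq-virial} and \eqref{eq-LLN} that
$\E\la\Psi,(1-\Pi_I)\Psi\ra$ is small when $R$ and $\operatorname{dist}(0,I)/R$ are large.

\smallskip\noindent
\emph{Step 3. A classical trajectory.}
For $K\geq1$, let
\[
 T=KR,\qquad r=R/K,\qquad\lambda=(u-1)/2 .
\]
The phrase ``for large $K$ and $R$'' means that $K\geq K_0$ and $R\geq R_0(K)\geq K^3$,
where $K_0$ and $R_0$ may depend on $\Lambda$. Given $z_0\in\R$, put $d_j=z_j-z_0-ut$ and
\[
 \cB_t=\{|d_1|\geq2r\}\cup\bigcup_j\{2r\leq|d_j|\leq R^2\}\subset\R^{3N}.
\]
Outside $\cB_t$, the first electron is close to the plane $e\cdot x=z_0+ut$, and every other
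electron is either close to this plane or far away from it. For $\cB\subset\R^{3N}$, let
\[
 [\Psi]_\cB^2=\|\one_\cB\Psi\|^2+\sum_j\|\one_\cB V_j\Psi\|^2 .
\]
We follow the free photons that pass near $z_0$ at time zero by means of
\[
 \Theta=\one(|y-z_0|\leq\lambda T)\,\eta,\qquad B_t=e^{-it\omega}\Theta^*\Theta e^{it\omega}.
\]
They are ahead of the plane at time $-T$ and behind it at time $T$. Define
\[
 \cE(z_0,\Phi)=\frac1T\int_{-T}^T[\Phi_t]^2_{\cB_t}\,dt
 +\sum_{t=\pm T}\la\Phi_t,(1-\Gamma_{B_t})\Phi_t\ra .
\]
By Lemma \ref{lm-traj}, for large $K$ and $R$ there are $z_0\in\R$ and $\Phi\in D(H)$ with
\begin{equation}\label{eq-Phi}
 \|\Phi\|=1,\qquad\|\Phi\|_2\leq C_0,\qquad\cE(z_0,\Phi)\leq K^{-4}.
\end{equation}

\smallskip\noindent
\emph{Step 4. The radiated amplitude.}
Let $a\Psi$ denote the function $k\mapsto a_k\Psi$, with the polarization index
suppressed. One-photon operators act on the variable $k$, and $H$ acts on the values.
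Set
\[
 \alpha_t\Phi=e^{it\omega}e^{itH}a\,\Phi_t,\qquad
 \cR\Phi=\Theta(\alpha_T-\alpha_{-T})\Phi\in\frh\otimes\frH .
\]
The canonical commutation relations and $k\cdot G=0$ give the Duhamel formula
\begin{equation}\label{eq-Duhamel}
 \cR\Phi=-i\,\Theta\int_{-T}^Te^{it\omega}e^{itH}\sum_je^{-ik\cdot x_j}
 \Big(G\cdot V_j+\sum_\mu w^\mu\sigma_j^\mu\Big)\Phi_t\,dt .
\end{equation}
For large $K$ and $R$, and $\Phi$ as in \eqref{eq-Phi}, Lemmas \ref{lm-upper} and
\ref{lm-lower} state that
\[
 c\sqrt K-C\leq\|\cR\Phi\|\leq C .
\]
This is impossible for large $K$. Hence $u(\Sigma)\leq1$.
\end{proof}

\begin{remark}
The condition $\rho(0)\neq0$ is essential for this proof. It makes the emission of a photon
of wavelength $R$ within a time of order $R$ a typical event, which survives the small
errors in \eqref{eq-Phi}. The proof does not cover infrared regular couplings, such as that
of an impurity in a Bose--Einstein condensate \cite{HL}.
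\end{remark}

\begin{remark}
The proof gives no rate of convergence. It does not show that $x_j(t)/t$ converges, and it
does not decide whether $u(\Sigma)$ is strictly less than one.
\end{remark}

\section{The light cone}
\label{sec-cone}

Theorem \ref{thm-speed} holds in operator norm, and can therefore be iterated in time.

\begin{theorem}\label{thm-cone}
Let $c>1$, $F\in C_c^\infty(\R)$, and $z=e\cdot x_j$ with $|e|=1$. For every $n$ there is a
constant $C_n$ such that, for all $b,t\in\R$ and $d\geq\max\{1,c|t|\}$,
\begin{equation}\label{eq-cone}
 \big\|\one(z\geq b+d)\,e^{-itH}F(H)\,\one(z\leq b)\big\|\leq C_nd^{-n}.
\end{equation}
Moreover, $\|\one(|x_j|\geq c|t|)\Psi_t\|\to0$ as $|t|\to\infty$, for every $\Psi\in\frH$.
\end{theorem}

\begin{proof}
We treat $t\geq0$; negative times are handled in the same way. We have
$e^{-iqz}He^{iqz}=H+qV+q^2/2$, and $V$ is infinitesimally $H$-bounded. Let $A=f(H)$ with
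$f\in C_c^\infty(\R)$. By the Helffer--Sj\"ostrand formula, $q\mapsto e^{-iqz}Ae^{iqz}$ is
smooth in norm. Thus all iterated commutators of $A$ with $z$ are bounded.

For $m(s)=\int\check m(q)e^{-iqs}dq$ in $C_c^\infty(\R)$ and $D\geq1$, define
\[
 m_D\circ A=\int\check m(q)\,e^{-iqz/D}Ae^{iqz/D}\,dq .
\]
This multiplies the kernel $A(z,z')$ by $m((z-z')/D)$, and
$\|m_D\circ A\|\leq\|\check m\|_{L^1}\|A\|$. Fix $m$ with $m=1$ near zero, and write
$A_D=m_D\circ A$. The moments of $\check m$ of positive order vanish, so Taylor's formula gives
$\|A-A_D\|\leq C_nD^{-n}$. The same holds with $[z,A]$ in place of $A$. With
$\tilde m(s)=m(s)(e^s-1-s)/s^2$, we obtain
\begin{equation}\label{eq-weightA}
\begin{split}
 e^{z/D}A_De^{-z/D}&=A_D+D^{-1}[z,A]_D+D^{-2}\,\tilde m_D\circ[z,[z,A]]\\
 &=A+D^{-1}[z,A]+O(D^{-2}).
\end{split}
\end{equation}

Choose $1<c'<c''<c$, and $F_1\in C_c^\infty(\R)$ with $0\leq F_1\leq1$ and $F_1F=F$.
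For $A=e^{-i\tau H}F_1(H)$,
\[
 [z,A]=e^{-i\tau H}\big(\tau\oV_\tau F_1(H)+[z,F_1(H)]\big).
\]
By Theorem \ref{thm-speed}, we can fix $\tau\geq1$ such that $\|[z,A]\|\leq c'\tau$.
For large $D$, the operator \eqref{eq-weightA} then has norm at most $e^{c''\tau/D}$.

Write $t=l\tau+s$ with an integer $l\geq0$ and $0\leq s<\tau$. Then $e^{-itH}F(H)=A^lA'$,
where $A'=e^{-isH}F(H)$ has commutators with $z$ that are bounded uniformly in $s$.
Take $D=\sqrt d$, which we may assume to be large. Since $l\leq D^2$, telescoping gives
$\|A^lA'-A_D^lA'_D\|\leq C_nd^{-n}$. Finally, by \eqref{eq-weightA},
\[
 \|\one(z\geq b+d)A_D^lA_D'\one(z\leq b)\|\leq Ce^{-(d-c''t)/D}\leq Ce^{-(1-c''/c)\sqrt d}.
\]
This proves \eqref{eq-cone}.

The set $\{|x_j|\geq c|t|\}$ is covered by finitely many half spaces
$\{e\cdot x_j\geq c''|t|\}$, with directions $e$ independent of $t$. So \eqref{eq-cone},
applied with $c'$, gives the last assertion for vectors of the form
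$F(H)\one(|x_j|\leq b)\Psi$. These vectors are dense.
\end{proof}

\section{Friction at fixed total momentum}
\label{sec-fiber}

Let $N=1$ and $U=0$. Then $H$ commutes with $P_{tot}=-i\nabla_1+P_f$. In the frame attached
to the electron, it is the direct integral over $P\in\R^3$ of the operators
\[
 H(P)=\frac12V_1(P)^2+\sum_\mu\sigma^\mu\phi(w^\mu)+H_f,\qquad V_1(P)=P-P_f+\phi(G),
\]
on $\C^2\otimes\cF$. The momentum carried by the field is $P-V_1(P)$.

\begin{proposition}\label{prop-fiber}
Let $N=1$ and $U=0$.

\noindent{\rm(a)} Let $P\neq0$ and $e=P/|P|$. Let $\psi$ be a unit vector in the form domain
of $H(P)$, and $\psi_s=e^{-isH(P)}\psi$. Then
\[
 \liminf_{t\to\infty}\frac1t\int_0^t\big\la\psi_s,e\cdot(P-V_1(P))\psi_s\big\ra\,ds\geq|P|-1 .
\]
{\rm(b)} We have $u(\Sigma)\to1$ as $\Sigma\to\infty$.
\end{proposition}

For a bare electron, with no photons at time zero, the integrand in (a) vanishes at $s=0$.
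Without the coupling it would vanish for all $s$.

\begin{proof}
(a) Fix $e$, and let $F\in C_c^\infty(\R)$ with $0\leq F\leq1$. We have
$H(P+q)=H(P)+q\cdot V_1(P)+q^2/2$, where $V_1(P)$ is infinitesimally $H(P)$-bounded.
Hence the fibers of $\oV_tF(H)$ are strongly continuous in $P$. The norm of every fiber is
therefore at most $\|\oV_tF(H)\|$, and Theorem \ref{thm-speed} proves the claim for $\psi$ of
bounded energy. The integrand is continuous in $\psi$ in the form norm, uniformly in $s$.
The general case follows by density.

(b) Let $0<\beta<\beta'<1$. We have $e\cdot P_f\leq H_f$, and the field operators are
infinitesimally form bounded by $H_f$. Hence $H-\beta'e\cdot P_{tot}\geq-C$, and
\[
 H_\beta:=H-\beta\,e\cdot P_{tot}\geq(1-\beta/\beta')H-C .
\]
Let $m=\inf\operatorname{spec}H_\beta$ and $\varepsilon>0$. Since $H_\beta$ commutes with $H$,
the range of $\one(H_\beta\leq m+\varepsilon)$ is invariant under the dynamics and is contained in
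$\operatorname{Ran}E_\Sigma$ for some $\Sigma$. Let $\Psi$ be a unit vector in this range.
As in the ground state analysis of \cite{CS}, we apply a boost. For all $q\in\R$,
\[
 0\leq\la e^{iqe\cdot x_1}\Psi,(H_\beta-m)e^{iqe\cdot x_1}\Psi\ra
 \leq\varepsilon+q\big(\la\Psi,V\Psi\ra-\beta\big)+q^2/2 .
\]
Thus $\la\Psi_t,V\Psi_t\ra\geq\beta-\sqrt{2\varepsilon}$ for all $t$, and so
$u(\Sigma)\geq\beta-\sqrt{2\varepsilon}$. The upper bound is Theorem \ref{thm-speed}.
\end{proof}

\section{Proof of the photon estimates}
\label{sec-photons}

We keep the notation of Section \ref{sec-speed} and the assumption $u>1$.

\subsection{Photon detectors}

For $I=[s_1,s_2]$ of length $|I|\geq R$, one has
$\theta_I(s)=(1-e^{-|I|/R})\theta(s-s_1)\theta(s_2-s)$ and $\theta'(s)=\theta(s)\theta(-s)/R$.
It follows that
\begin{gather}
 \theta'(s-s_1),\ \theta'(s-s_2)\leq\frac2R\,\theta_I(s),\qquad
 \theta_I(s)\leq e^{-\operatorname{dist}(s,I)/R},\label{eq-theta1}\\
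 \theta_I(s)^{-1}\leq2\big(2+e^{(s_1-s)/R}+e^{(s-s_2)/R}\big).\label{eq-theta2}
\end{gather}
We call $m\in\frh$ an \emph{amplitude} if it is supported in $\operatorname{supp}\eta$ and
$|\partial_{k_\parallel}^lm|\leq C_lR^{l+1/2}$ for all $l\geq0$. If $f$ is a form factor, that
is, a component of $G$ or one of the $w^\mu$, then $\eta f$ is an amplitude.

\begin{lemma}\label{lm-one}
On the subspace of $\frh$ where $|k_\perp|\geq1/R$, the following hold.

\noindent{\rm(a)} $\pm i[\omega,\theta(y-s)]\leq\theta'(y-s)$ for all $s\in\R$.

\noindent{\rm(b)} If $J+[-|t|,|t|]\subset I$, then
$e^{-it\omega}\one_J(y)e^{it\omega}\leq8\,\theta_I(y)$.

\noindent{\rm(c)} An amplitude $m$ satisfies $\|m\|\leq C/R$. For all $d\geq0$, $t$, $x$ and $n$,
\[
 \big\|\one(|y-e\cdot x|\geq|t|+d)\,e^{it\omega}m_x\big\|\leq C_nR^{-1}(1+d/R)^{-n}.
\]
\end{lemma}

\begin{proof}
The function $\omega$ extends analytically to $k_\parallel+i\kappa$ for $|\kappa|<|k_\perp|$.
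Write the extension as $\omega_1+i\omega_2$. Then
\[
 \omega_1^2-\omega_2^2=k_\parallel^2-\kappa^2+k_\perp^2,\qquad\omega_1\omega_2=k_\parallel\kappa .
\]
If $|\omega_2|>|\kappa|$, the second equation gives $|\omega_1|\leq|k_\parallel|$, which
contradicts the first. Hence $|\omega_2|\leq|\kappa|$. The operator $e^{\kappa y}$ shifts
$k_\parallel$ by $i\kappa$. Taking $\kappa=\pm1/(2R)$, we obtain from the Paley--Wiener theorem
the form inequalities
\begin{equation}\label{eq-exp}
 e^{it\omega}e^{\pm y/R}e^{-it\omega}\leq e^{|t|/R}e^{\pm y/R}.
\end{equation}

The function $s\mapsto(1+s)^{-1}$ is operator decreasing. So \eqref{eq-exp} gives
$e^{it\omega}\theta(y)e^{-it\omega}\geq\theta(y-|t|)$, with equality at $t=0$. The two
one-sided derivatives at $t=0$ yield (a), after a translation. By \eqref{eq-theta2} and
\eqref{eq-exp}, $\|\theta_I(y)^{-1/2}e^{-it\omega}\one_J(y)\|^2\leq8$, which is (b).

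For (c), we may take $x=0$. The support of $\eta$ has volume $O(R^{-3})$, so
$\|(y/R)^nm\|\leq C_n/R$ for all $n\geq0$. This bounds the contribution of $\one(|y|>d/2)m$.
For the remaining part, \eqref{eq-exp} gives
\[
 \|\one(|y|\geq|t|+d)\,e^{it\omega}\,\one(|y|\leq d/2)\|^2\leq2e^{-d/(2R)}.\qedhere
\]
\end{proof}

For $0\leq B\leq1$ and a bounded self-adjoint operator $X$ on $\frh$, let $D_B(X)$ act on the
$n$-photon space as
\[
 \sum_{l=1}^n(1-B)^{\otimes(l-1)}\otimes X\otimes(1-B)^{\otimes(n-l)} .
\]
The derivative of $\Gamma_B$ with respect to $B$, in the direction $X$, is $-D_B(X)$.

\begin{lemma}\label{lm-Fock}
Let $0\leq B,B'\leq1$ and $\cN=\dG(B)$.

\noindent{\rm(a)} $\Gamma_B$ is decreasing in $B$, commutes with $\cN$, and satisfies
$1-\cN\leq\Gamma_B\leq e^{-\cN}$.

\noindent{\rm(b)} $D_B(X)$ is linear and increasing in $X$. We have $D_B(B)\leq1$, and
$D_B(X)\leq\dG(X)$ for $X\geq0$.

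\noindent{\rm(c)} If $B'\leq8B$, then $1-\Gamma_{B'}\leq8(1-\Gamma_B)$.

\noindent{\rm(d)} For $f\in\frh$,
\[
 \|\phi(Bf)(\cN+1)^{-1/2}\|\leq2\|B^{1/2}f\|,\qquad\|[\phi(f),\Gamma_B]\|\leq2\|B^{1/2}f\| .
\]
\end{lemma}

\begin{proof}
A tensor product of nonnegative operators is increasing in each factor. The rest of (a)
and (b) follows from the spectral theorem and the inequalities
\[
 1-\sum_lb_l\leq\prod_l(1-b_l)\leq e^{-\sum_lb_l},\qquad
 \sum_lb_l\prod_{i\neq l}(1-b_i)\leq1,
\]
valid for $b_l\in[0,1]$. The function $s\mapsto1-\prod_l(1-sb_l)$ is concave on $[0,1]$ and
vanishes at zero. Hence $1-\Gamma_{B'}\leq8(1-\Gamma_{B'/8})$, which implies (c).

For (d), the Cauchy--Schwarz inequality gives
$\|a(Bf)\psi\|\leq\|B^{1/2}f\|\,\|\cN^{1/2}\psi\|$. Consequently
$\|a^+(Bf)\psi\|\leq\|B^{1/2}f\|\,\|(\cN+1)^{1/2}\psi\|$. Finally,
$[a^+(f),\Gamma_B]=a^+(Bf)\Gamma_B$, and $(\cN+1)\Gamma_B\leq1$ by (a).
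\end{proof}

Let $A$ be a function of $x_1,\dots,x_N$ with values in the bounded self-adjoint operators on
$\cF$. Let $\delta_A$ be the supremum of $\|[\phi(f_{x_j}),A]\|$ over all positions, all $j$
and all form factors $f$. Suppose that $A$, $\nabla A$ and $[H_f,A]$ are bounded and that
$\delta_A<\infty$. The operator $A$ commutes with $U$ and with the spins, and
$i[V_j,A]=\nabla_jA+i[\phi(G_{x_j}),A]$. Therefore
\begin{equation}\label{eq-comm}
 \la\Psi,i[H,A]\Psi\ra=\la\Psi,i[H_f,A]\Psi\ra+\sum_j\re\la V_j\Psi,(\nabla_jA)\Psi\ra
 +O(\delta_A\|\Psi\|_1^2),
\end{equation}
and
\begin{equation}\label{eq-comm2}
 |\la\Xi,[H,A]\Psi\ra|\leq C\big(\|\nabla A\|+\|[H_f,A]\|+\delta_A\big)\|\Xi\|_1\|\Psi\|_1 .
\end{equation}

\subsection{Absence of soft photons ahead of and behind the electron}

The propagation observable in the next proof measures the distance to the farthest photon.
This plays the role of the maximum in the proof of the maximal ergodic theorem. Its rate of
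change is bounded no matter how many photons are present.

\begin{lemma}\label{lm-empty}
There is a function $\varepsilon(R)$, tending to zero as $R\to\infty$, with the following
property. If $L\geq4$, $S\geq(L+1)R$ and $I=\pm[LR,S]$, then for all $n$,
\[
 \E\la\Psi,(1-\Pi_I)\Psi\ra\leq C_nL^{-n}+\varepsilon(R).
\]
\end{lemma}

\begin{proof}
We begin with two finiteness properties. Let $\cB(s,s')$ be the set where
$s\leq|z_j-z_1|\leq s'$ for some $j$. Then
\begin{equation}\label{eq-mu}
 p(s):=\sup_{s'>s}\E\,[\Psi]^2_{\cB(s,s')}\longrightarrow0\qquad(s\to\infty).
\end{equation}
Otherwise there would be infinitely many disjoint intervals $[s,s']$ for which this mean
exceeds a fixed positive number. That contradicts \eqref{eq-norms}, because each
configuration lies in at most $N$ of the corresponding sets.

Next, $\dG(\eta^2)\leq RH_f$. By the Riesz representation theorem, there is a finite measure
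$\nu_R$ on $\R$ such that, for continuous $h$ vanishing at infinity,
\begin{equation}\label{eq-nu}
 \E\la\Psi,\dG(\eta\,h(y-z_1)\,\eta)\Psi\ra=\int h\,d\nu_R .
\end{equation}

We first treat $I=[LR,S]$. Since $1-\Pi_I$ increases with $S$, we may take $S$ large.
Let $LR\leq s\leq M$ and $S\geq M+R$. With $B=\eta\theta_{[s,S]}(y-z_1)\eta$, put
\[
 X_s=D_B(\eta\,\theta'(y-z_1-s)\,\eta),\qquad Y_s=D_B(\eta\,\theta'(y-z_1-S)\,\eta).
\]
By \eqref{eq-theta1} and Lemma \ref{lm-Fock}(b), $0\leq X_s,Y_s\leq2/R$. Differentiation and
Lemma \ref{lm-one}(a) give
\begin{equation}\label{eq-XY}
 \partial_s\Pi_{[s,S]}=X_s,\qquad\partial_{z_1}\Pi_{[s,S]}=X_s-Y_s,\qquad
 \pm i[H_f,\Pi_{[s,S]}]\leq X_s+Y_s .
\end{equation}
In particular,
\[
 Q:=\int_{LR}^MX_s\,ds=\Pi_{[M,S]}-\Pi_{[LR,S]}
\]
satisfies $0\leq Q\leq1$.

Let $\vartheta$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,-1]$ and to $1$
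on $[0,\infty)$. To keep the other electrons away from the detector, we define\[
 \chi_s=\prod_{j\geq2}\Big[1-\vartheta\Big(\frac{z_j-z_1-s}R+\frac L2\Big)\,
 \vartheta\Big(\frac{2S-z_j+z_1}R\Big)\Big].
\]
We apply \eqref{eq-virial} and \eqref{eq-comm} to the bounded operator
\[
 A=\int_{LR}^M\chi_s\,\Pi_{[s,S]}\,ds .
\]
Below, $o_S(1)$ denotes terms that tend to zero as $S\to\infty$ with $L,R,M$ fixed.

If $\chi_s\neq0$, then each $j$, including $j=1$, satisfies $z_j-z_1\leq s-LR/2$ or
$z_j-z_1\geq2S$. By Lemma \ref{lm-Fock}(d), \eqref{eq-theta1} and Lemma \ref{lm-one}(c),
\[
 \|[\phi(f_{x_j}),\Pi_{[s,S]}]\|\leq\frac{C_n}R
 \Big(1+\frac{\operatorname{dist}(z_j-z_1,[s,S])}R\Big)^{-n}.
\]
Integration over $s$ gives $\delta_A\leq C_nL^{-n}+o_S(1)$. By \eqref{eq-XY},
\[
 \pm i[H_f,A]\leq Q+\int_{LR}^MY_s\,ds .
\]
Outside $\cB(R,2S+R)$ we have $\chi_s=1$ for all $s$. In $\nabla\chi_s$, the derivative of
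the first factor $\vartheta$ has a bounded integral over $s$. The derivative of the second
factor is supported in $\cB(2S,2S+R)$. Since also $0\leq\int(1-\chi_s)X_s\,ds\leq1$, we obtain
\begin{align*}
 \|(\nabla_jA-\delta_{j1}\,e\,Q)\Psi\|\leq{}&C\|\one_{\cB(R,2S+R)}\Psi\|
 +\frac{CM}R\|\one_{\cB(2S,2S+R)}\Psi\|\\
 &+\int_{LR}^M\|Y_s\Psi\|\,ds .
\end{align*}
We have $\frac R2Y_s^2\leq Y_s\leq\dG(\eta\theta'(y-z_1-S)\eta)$. By \eqref{eq-nu} and
dominated convergence, the means of all terms containing $Y_s$ are $o_S(1)$. Using
\eqref{eq-mu} and the Cauchy--Schwarz inequality for $\E$, we conclude from
\eqref{eq-virial} and \eqref{eq-comm} that
\begin{equation}\label{eq-drift}
 \big|\E\,\re\la V\Psi,Q\Psi\ra\big|\leq\E\la\Psi,Q\Psi\ra+C_nL^{-n}+Cp(R)^{1/2}+o_S(1).
\end{equation}

We now replace $V$ by $u$. By \eqref{eq-XY} and Lemma \ref{lm-Fock}(d), the quantities
$\|\nabla Q\|$, $\|[H_f,Q]\|$ and $\delta_Q$ are at most $C/R$. Hence \eqref{eq-comm2} and
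\eqref{eq-norms} imply
\[
 |\la V(t)\Psi,(Q(t)-Q)\Psi\ra|\leq C|t|/R .
\]
Average over $0\leq t\leq\tau$, and use \eqref{eq-inv} and \eqref{eq-LLN}. This gives
\[
 \E\,\re\la V\Psi,Q\Psi\ra=\E\,\re\la\oV_\tau\Psi,Q\Psi\ra+O(\tau/R)
 =u\,\E\la\Psi,Q\Psi\ra+O(\gamma(\tau)+\tau/R).
\]
We take $\tau=\sqrt R$ and insert this in \eqref{eq-drift}. Since $u>1$,
\[
 \E\la\Psi,Q\Psi\ra\leq C_nL^{-n}+\varepsilon(R)+o_S(1),
\]
where $\varepsilon(R)=C\big(p(R)^{1/2}+\gamma(\sqrt R)+R^{-1/2}\big)$.

Finally, $1-\Pi_{[LR,S]}=Q+(1-\Pi_{[M,S]})$. By Lemma \ref{lm-Fock}(a) and \eqref{eq-nu},
\[
 \E\la\Psi,(1-\Pi_{[M,S]})\Psi\ra\leq\int\theta(s-M)\,d\nu_R(s).
\]
The right side does not depend on $S$ and tends to zero as $M\to\infty$. We let
$S\to\infty$ and then $M\to\infty$, and obtain the claim.

For $I=-[LR,S]$, note that $\theta_{-I}(s)=\theta_I(-s)$. We repeat the argument with
$y-z_1$ and $z_j-z_1$ replaced by their negatives. The only change is the sign of the term
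$eQ$ in $\nabla_1A$, and this does not affect \eqref{eq-drift}.
\end{proof}

\subsection{Localization on a trajectory}

\begin{lemma}\label{lm-traj}
For large $K$ and $R$, there are $z_0$ and $\Phi$ satisfying \eqref{eq-Phi}.
\end{lemma}

\begin{proof}
Choose a real function $\chi\in C_c^\infty((-1,1))$ with $\int\chi^2=1$. The formula
\[
 (J_t\Psi)(z_0)=r^{-1/2}\chi\Big(\frac{z_1-z_0-ut}r\Big)\Psi
\]
defines an isometry $J_t:\frH\to L^2(\R,dz_0;\frH)$. Its derivatives $J_t',J_t'',J_t'''$ with
respect to $z_1$ have norms $O(r^{-1})$, $O(r^{-2})$ and $O(r^{-3})$. Since $r\geq1$, we have
$\|J_t\Psi\|_2\leq C_0\|\Psi\|_2$. Here the norms on the larger space include the
integration over $z_0$.

For a unit vector $\Psi\in\operatorname{Ran}E_\Sigma$, let
\[
 \zeta(\Psi)=\sup_{|t|\leq T}\|e^{-itH}J_0\Psi-J_t\Psi_t\|\leq2 .
\]
By \eqref{eq-chain},
\[
 \partial_t\,e^{itH}J_t\Psi_t=\big(e^{itH}J_t'e^{-itH}\big)(V(t)-u)\Psi+O(r^{-2}).
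\]
The same identity for $J_t'$ shows that
$\|\partial_t(e^{itH}J_t'e^{-itH})\Xi\|\leq Cr^{-2}\|\Xi\|_1$. Moreover,
$\|(V(t)-u)\Psi\|_1\leq C$ by \eqref{eq-norms}. Divide the time axis into intervals
$[l\tau,(l+1)\tau]$ with $\tau=\sqrt R$. On each complete interval, replace
$e^{itH}J_t'e^{-itH}$ by its value at the left endpoint. An incomplete interval contributes
$O(\tau/r)$. Thus
\[
 \zeta(\Psi)\leq\frac{C\tau}r+C\sum_{|l|\leq T/\tau}
 \Big(\frac\tau r\|(\oV_\tau-u)\Psi_{l\tau}\|+\frac{\tau^2}{r^2}\Big).
\]
By \eqref{eq-inv} and \eqref{eq-LLN}, it follows that for fixed $K$,
\begin{equation}\label{eq-zeta}
 \E\,\zeta(\Psi)\leq CK^2\big(\gamma(\sqrt R)+K/\sqrt R\big)\longrightarrow0\qquad(R\to\infty).
\end{equation}
Interpolation between $\|\cdot\|$ and $\|\cdot\|_2$ also gives, for $|t|\leq T$,
\[
 \|V_je^{-itH}J_0\Psi-J_tV_j\Psi_t\|\leq C\zeta(\Psi)^{1/2}+C/r .
\]

On the support of $J_t$ we have $|d_1|\leq r$. There, a configuration in $\cB_t$ belongs to
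$\cB(r,2R^2)$. Let $I=[\lambda T/2,(u+\lambda+2)T]$, and recall that $u-1-\lambda=\lambda$.
For large $K$, Lemma \ref{lm-one}(b) shows that on the support of $J_{\pm T}$,
\[
 B_{\pm T}\leq8\,\eta\,\theta_{\mp I}(y-z_1)\,\eta .
\]
By Lemma \ref{lm-Fock}(c), $1-\Gamma_{B_{\pm T}}\leq8(1-\Pi_{\mp I})$ there.
Write $\Phi^{z_0}=(J_0\Psi)(z_0)$. These estimates yield
\begin{align*}
 \int\cE(z_0,\Phi^{z_0})\,dz_0\leq{}&C\zeta(\Psi)+\frac C{r^2}
 +\frac CT\int_{-T}^T[\Psi_t]^2_{\cB(r,2R^2)}\,dt\\
 &+C\sum_\pm\la\Psi_{\pm T},(1-\Pi_{\mp I})\Psi_{\pm T}\ra .
\end{align*}
We take the mean of the right side. We use \eqref{eq-inv}, \eqref{eq-mu}, \eqref{eq-zeta},
and Lemma \ref{lm-empty} with $L=\lambda K/2$. As $R\to\infty$, the mean is at most
$CK^{-5}+o(1)$. For large $K$ and $R$, we can therefore choose $\Psi$ such that the left side
is at most $K^{-4}/2$. With a suitable $C_0$, we then have
\[
 \int\big(K^4\cE(z_0,\Phi^{z_0})+C_0^{-2}\|\Phi^{z_0}\|_2^2\big)\,dz_0\leq1
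 =\int\|\Phi^{z_0}\|^2\,dz_0 .
\]
For some $z_0$ with $\Phi^{z_0}\neq0$, the integrand on the left is at most the one on the
right. The vector $\Phi=\Phi^{z_0}/\|\Phi^{z_0}\|$ satisfies \eqref{eq-Phi}.
\end{proof}

\subsection{Upper bound on the radiated amplitude}

Condition \eqref{eq-Phi} bounds the probability of finding a photon, whereas $\|\cR\Phi\|$ is
controlled by expected photon numbers. A second moment estimate connects the two.

\begin{lemma}\label{lm-upper}
For large $K$ and $R$, \eqref{eq-Phi} implies $\|\cR\Phi\|\leq C$.
\end{lemma}

\begin{proof}
Let $\cN_t=\dG(B_t)$, so that $\|\Theta\alpha_t\Xi\|^2=\la\Xi_t,\cN_t\Xi_t\ra$ for $\Xi\in D(H)$.
Define $\Phi'$ by
\[
 \Phi'_{-T}=\Gamma_{B_{-T}}\Phi_{-T}.
\]
Then $\|\Phi-\Phi'\|\leq K^{-2}$ by \eqref{eq-Phi}.

The operators $\Gamma_{B_t}$ and $\cN_t$ commute with $\Delta$, with the number of photons in
$\operatorname{supp}\eta$, and with the energy of the remaining photons. On
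$\operatorname{supp}\eta$ we have $1/R\leq\omega\leq C/R$. It follows that
$D(H)\subset D(\cN_t)$ and $\|\Phi'\|_2\leq C$. By interpolation, $\|\Phi-\Phi'\|_1\leq C/K$.
Formula \eqref{eq-Duhamel} and Lemma \ref{lm-one}(c) give $\|\cR\Xi\|\leq CK\|\Xi\|_1$. Hence
\begin{equation}\label{eq-Rdiff}
 \|\cR(\Phi-\Phi')\|\leq C .
\end{equation}

Put $n(t)=\|(\cN_t+1)\Phi'_t\|$. Then $n(t)\geq\|\Phi'\|\geq1/2$, and $n(-T)\leq1$ by
Lemma \ref{lm-Fock}(a). The free evolution cancels in the Heisenberg derivative of $\cN_t$.
Using $k\cdot G=0$, we find
\[
 \partial_t\cN_t+i[H,\cN_t]=-\sum_j\Big(\phi(iB_tG_{x_j})\cdot V_j
 +\sum_\mu\sigma_j^\mu\phi(iB_tw^\mu_{x_j})\Big)+O(R^{-2}).
\]
The last term is a multiplication operator, produced by commuting two fields.
For a component $W$ of $V_j$, the commutator $[\cN_t,W]$ is a field operator of the same kind.
So Lemma \ref{lm-Fock}(d) and \eqref{eq-norms} give
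\[
 \|(\cN_t+1)^{1/2}W\Phi_t'\|^2=\la W^2\Phi_t',(\cN_t+1)\Phi_t'\ra
 +\la W\Phi_t',[\cN_t,W]\Phi_t'\ra\leq Cn(t).
\]
Using Lemma \ref{lm-Fock}(d) once more, we obtain
\[
 n(t)\leq1+\frac CR\int_{-T}^tn(s)^{1/2}\,ds .
\]
Therefore $n(T)\leq CK^2$.

For $s\geq0$ we have $s\leq(1-e^{-s})(s+1)$. Together with Lemma \ref{lm-Fock}(a), this gives
\[
 \la\Phi'_T,\cN_T\Phi'_T\ra\leq\|(1-\Gamma_{B_T})\Phi_T'\|\,n(T)\leq2K^{-2}\cdot CK^2 .
\]
Also $\la\Phi'_{-T},\cN_{-T}\Phi'_{-T}\ra\leq n(-T)\leq1$. Thus $\|\cR\Phi'\|\leq C$, and
\eqref{eq-Rdiff} completes the proof.
\end{proof}

\subsection{Cherenkov emission}

Only the coordinate along $e$ has become classical. The transverse motion is still quantum
mechanical and unknown. It cannot suppress the emission, because for $u>1$ and fixed $k_\perp$,
the frequency in the moving frame,
\[
 \Omega(k)=\omega(k)-uk_\parallel ,
\]
takes every real value.

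\begin{lemma}\label{lm-lower}
Let $\Lambda$ be sufficiently large, depending only on $H$, $\Sigma$ and $u$. For large $K$
and $R$, \eqref{eq-Phi} implies $\|\cR\Phi\|\geq c\sqrt K-C$.
\end{lemma}

\begin{proof}
A translation of the system replaces $U$ by a translate and changes no constant. So we may
assume $z_0=0$. Let $\beta_t=[\Phi_t]_{\cB_t}$. By \eqref{eq-Phi},
\begin{equation}\label{eq-beta}
 \int_{-T}^T\beta_t^2\,dt\leq TK^{-4},\qquad\int_{-T}^T\beta_t\,dt\leq2TK^{-2}=2r .
\end{equation}
In QED we keep only the component of $\cR\Phi$ with polarization $\epsilon_1$. This does
not increase the norm.

\smallskip\noindent
\emph{Reduction to a moving source.}
Let $\kappa\in C_c^\infty((-3,3))$ satisfy $0\leq\kappa\leq1$ and $\kappa=1$ on $[-2,2]$, and put
$\kappa_j=\kappa(d_j/r)$. In \eqref{eq-Duhamel}, we replace $e^{-ik\cdot x_j}$ by
$e^{-ik\cdot x_j}\kappa_j$. To bound the error, note that
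\[
 0\leq1-\kappa_j\leq\one_{\cB_t}+\one(|d_j|>R^2).
\]
The first region contributes $O(r/R)$ by \eqref{eq-beta}. In the second,
$\|\Theta e^{it\omega}f_{x_j}\|\leq CR^{-2}$ for each form factor $f$, by
Lemma \ref{lm-one}(c). It therefore contributes $O(K/R)$. In QED, the spin term also
contributes $O(K/R)$, since it carries an extra factor $|k|$.

It remains to treat the current in QED. By \eqref{eq-pol},
\[
 \epsilon_1\cdot V_j=|\hat k_\perp|^{-1}\big(e\cdot V_j-\hat k_\parallel\,\hat k\cdot V_j\big).
\]
Fix $k\in\operatorname{supp}\eta$, and abbreviate $Z_j=e^{it\omega}e^{itH}e^{-ik\cdot x_j}$.
For a smooth function $h=h(d_j)$, formula \eqref{eq-chain} gives
\begin{equation}\label{eq-parts}
\begin{split}
 \partial_t(Z_jh\Phi_t)={}&Z_j\big(i\omega h\,(1-\hat k\cdot V_j)+h'\,(e\cdot V_j-u)\big)\Phi_t\\
 &+O\big(R^{-2}\|h\|_\infty+R^{-1}\|h'\|_\infty+\|h''\|_\infty\big).
\end{split}
\end{equation}
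We integrate this over $[-T,T]$ for two choices of $h$, and use \eqref{eq-beta} and $R\geq K^3$.
For $h=\kappa_j$ we have $|h'|\leq Cr^{-1}\one_{\cB_t}$. After division by $\omega\geq1/R$,
\[
 \int_{-T}^TZ_j\kappa_j(1-\hat k\cdot V_j)\Phi_t\,dt=O\big(R(1+T/r^2)\big)=O(R).
\]
For $h=d_j\kappa_j$ we have $|h|\leq3r$ and $|h'-\kappa_j|\leq C\one_{\cB_t}$. Hence
\[
 \int_{-T}^TZ_j\kappa_j(e\cdot V_j-u)\Phi_t\,dt=O(r+Tr/R+T/r)=O(R).
\]
So $\epsilon_1\cdot V_j$ may be replaced by $(u-\hat k_\parallel)/|\hat k_\perp|$ in the time
integral, with an error $O(R)$ uniformly in $k$.

In both models, we finally replace $e^{-ik_\parallel z_j}\kappa_j$ by
$e^{-ik_\parallel ut}\kappa_j$. The error in the time integral is $O(Tr/R)=O(R)$.
Since $\|\eta v\|\leq C/R$, each of these errors is $O(1)$ in $\frh\otimes\frH$. We arrive at
\begin{equation}\label{eq-reduced}
 \|\cR\Phi\|\geq\big\|\one(|y|\leq\lambda T)\,\eta\,b\,\widehat F\big\|-C ,
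\end{equation}
where
\[
 F(t,k_\perp)=e^{itH}\sum_j\kappa_je^{-ik_\perp\cdot x_j}\Phi_t,\qquad
 \widehat F(k)=\int_{-T}^Te^{it\Omega(k)}F(t,k_\perp)\,dt .
\]
Here $b=gv$ in the Nelson model, and $b=gv(u-\hat k_\parallel)/|\hat k_\perp|$ in QED.

\smallskip\noindent
\emph{Properties of the source.}
We have $\|F\|\leq N$. For $|k_\perp|\leq2/R$, formula \eqref{eq-chain} gives
$\|\partial_tF\|\leq C_0(R^{-1}+r^{-1}\beta_t+r^{-2})$. By \eqref{eq-beta},
\begin{equation}\label{eq-dF}
 \int_{-T}^T\|\partial_tF\|^2\,dt\leq C_0T/R^2 .
\end{equation}
We claim that also
\begin{equation}\label{eq-Flower}
 \int\eta_\perp(Rk_\perp)^2\,\|F(t,k_\perp)\|^2\,dk_\perp\geq c_0R^{-2}(1-\beta_t^2).
\end{equation}
Outside $\cB_t$, each $\kappa_j$ equals $0$ or $1$, and $\kappa_1=1$. After scaling, it thus
suffices to show that for $1\leq l\leq N$,
\[
 \inf_{p_1,\dots,p_l\in\R^2}\int\eta_\perp(q)^2\Big|\sum_{j=1}^le^{-iq\cdot p_j}\Big|^2dq>0 .
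\]
Along a minimizing sequence, we may assume that each difference $p_i-p_j$ either converges
or tends to infinity. Group together the indices whose differences converge. The cross
terms between distinct groups tend to zero by the Riemann--Lebesgue lemma. In the limit, each
group contributes $\int\eta_\perp^2|\sum_je^{-iq\cdot p_j'}|^2dq$ for certain fixed points
$p_j'$. This is positive, since the sum is real analytic in $q$ and nonzero at $q=0$.
This proves \eqref{eq-Flower}.

\smallskip\noindent
\emph{The lower bound.}
Fix a smooth function $\varphi_0\geq0$, not identically zero, supported in
$\{|s|<\lambda/(2u+2)\}$. Let $\varphi(t)=\varphi_0(t/T)$, and test \eqref{eq-reduced} against
\[
 \xi=m\,\widehat{\varphi F},\qquad m=R\,\eta\,(u-\hat k_\parallel)/b .
\]
Since $g\neq0$ and $\rho(0)=1$, the function $m$ is an amplitude for large $R$.

We have $e^{it\Omega}m=e^{it\omega}m_{ute}$, and $(u+1)|t|\leq\lambda T/2$ on the support of
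$\varphi$. Moreover, $F$ is bounded and does not depend on $k_\parallel$. So
Lemma \ref{lm-one}(c) yields
\begin{equation}\label{eq-xi-loc}
 \|\one(|y|>\lambda T)\,\xi\|\leq CK^{-2},\qquad\|\eta\,b\,\widehat F\|\leq CK .
\end{equation}

For fixed $k_\perp$, the map $k_\parallel\mapsto\Omega$ is a bijection of $\R$ with derivative
$-(u-\hat k_\parallel)\leq-(u-1)$. We use $\Omega$ as the variable of integration. Since
$|m|^2\leq CR$, Plancherel's theorem gives
\begin{equation}\label{eq-xi-norm}
 \|\xi\|^2\leq CR\cdot R^{-2}\,T=CK .
\end{equation}
Furthermore,
\begin{equation}\label{eq-pairing}
 \la\xi,\eta\,b\,\widehat F\ra=R\int dk_\perp\,\eta_\perp(Rk_\perp)^2
 \int d\Omega\;\eta_\parallel(Rk_\parallel/\Lambda)^2\,\la\widehat{\varphi F},\widehat F\ra .
\end{equation}
Without the factor $\eta_\parallel^2$, the inner integral equals $2\pi\int\varphi\|F\|^2dt$.
Where $\eta_\parallel\neq1$, we have
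\[
 |\Omega|\geq(u-1)|k_\parallel|-|k_\perp|\geq\Lambda'/R,\qquad\Lambda':=(u-1)\Lambda-2 .
\]
We take $\Lambda$ so large that $\Lambda'>0$. By Plancherel's theorem and \eqref{eq-dF},
removing $\eta_\parallel^2$ changes the inner integral by at most
\[
 \frac{2\pi R}{\Lambda'}\,\|\partial_t(\varphi F)\|_{L^2(\R)}\,\|F\|_{L^2(-T,T)}
 \leq\frac{C_0T}{\Lambda'} .
\]
We insert \eqref{eq-Flower} and \eqref{eq-beta} in \eqref{eq-pairing}, and obtain for large $K$
\[
 \re\la\xi,\eta\,b\,\widehat F\ra\geq(c_0-C_0/\Lambda')K .
\]
The constants $c_0$ and $C_0$ do not depend on $\Lambda$. We fix $\Lambda$ such that the right
side is at least $c_0K/2$. By \eqref{eq-xi-loc} and \eqref{eq-xi-norm},
\[
 \big\|\one(|y|\leq\lambda T)\,\eta\,b\,\widehat F\big\|
 \geq\frac{c_0K/2-C/K}{C\sqrt K}\geq c\sqrt K .
\]
Together with \eqref{eq-reduced}, this proves the lemma.
\end{proof}

\end{document}
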